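# The free Ising model on a regular tree is a finitary factor of IID below the reconstruction threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free Ising model on the $d$-regular tree is a *finitary* factor of IID whenever $d\ge3$ and $|\tanh\beta|<(d-1)^{-1/2}$. This threshold cannot be raised. The result follows from a general criterion. The criterion also shows that, on any bounded-degree graph, the free ferromagnetic Ising model is a finitary factor of IID whenever its two-point function is a bounded operator on $\ell^2$.

## 1. Introduction

Let $G=(V,E)$ be a connected graph with degrees at most $d$, where $d\ge2$. The words *invariant* and *equivariant* refer to a fixed group of automorphisms, by default the full group. Write $B_r(S)$ for the set of vertices within distance $r$ of $S$. Matrix norms are operator norms on $\ell^2(V)$.

A law is a *factor of IID* if it is the image of IID vertex labels under an equivariant measurable map. Labels may lie in any standard Borel space, or equivalently be uniform on $[0,1]$. The map is *finitary* if its output at $v$ is computed by reading the input on $B_0(v),B_1(v),\dots$ up to an almost surely finite stopping time $R_v$, the *coding radius*. If $R_v=\infty$ we output a default value, so our maps are equivariant on every input. Compositions of finitary maps are finitary.

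Let $\mathbb T_d$ be the $d$-regular tree, $d\geq3$, and put $b=d-1$. For $\theta=\tanh\beta\in(-1,1)$, the free Ising measure $\mu_\theta$ gives the root a uniform sign and lets each child agree with its parent with probability $(1+\theta)/2$.

### Previous results

- For $|\theta|\le 1/b$, the uniqueness regime, colouring finite percolation clusters gives a finitary coding of $\mu_\theta$ [L, §3].
- For $|\theta|>b^{-1/2}$, Sly showed that $\mu_\theta$ is not a factor of IID; see [L, §3] and [BSV].
- Nam, Sly and Zhang [NSZ] proved that $\mu_\theta$ is a factor of IID for large $d$ and $0\le\theta\le c\,b^{-1/2}$, with $c$ a small constant.
- A September 2026 preprint of OpenAI [O] extends this to all $d\ge3$ and $0\le\theta\le b^{-1/2}$. It states explicitly that no finitary coding is asserted.

Being finitary is a strictly stronger property. On $\mathbb Z^n$ the plus state is always a factor of IID, but it is not a finitary factor when the Gibbs measure is not unique [BS]. On nonamenable quasi-transitive graphs, Ray and Spinka [RS] obtained a finitary coding of the *plus* state at very low temperature. To my knowledge, no finitary coding of $\mu_\theta$ was known for any $|\theta|>1/b$.

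### New results

**Theorem 1.** For every $d\ge3$ and $|\theta|<(d-1)^{-1/2}$, the measure $\mu_\theta$ on $\mathbb T_d$ is a finitary factor of IID.

So the threshold for finitary coding is exactly the reconstruction threshold. The antiferromagnetic case is included. The method also applies to other graphs and other models.

**Theorem 2.** The following are finitary factors of IID.

(a) The free zero-field ferromagnetic Ising measure on any connected bounded-degree graph, provided the matrix $(\langle\sigma_u\sigma_v\rangle)_{u,v}$ is bounded on $\ell^2(V)$.

(b) The stationary $\mathbb T_d$-indexed Markov chain with a finite, reversible, strictly positive transition matrix $P$, provided
$$\tau(P):=\tanh\Big(\frac14\max_{i,j,k,l}\log\frac{P_{ik}P_{jl}}{P_{il}P_{jk}}\Big)<(d-1)^{-1/2}.$$

The Ising chain has $\tau(P)=|\theta|$, so (b) contains Theorem 1. The free Potts model with edge weight $e^{J\mathbf 1[i=j]}$ has $\tau(P)=\tanh(|J|/2)$.

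Both parts follow from one criterion. For a law $\mu$ on $\{\pm1\}^V$ and a finitely supported $x\in\mathbb R^V$, let $\mu_x\propto e^{\langle x,\sigma\rangle}\mu$. Put
$$K(u,v)=\sup_x|\operatorname{Cov}_{\mu_x}(\sigma_u,\sigma_v)|.$$

**Theorem 3.** An invariant law $\mu$ on $\{\pm1\}^V$ is a finitary factor of IID if it satisfies both of the following.

- **(H1)** For some $c>0$ and every $v$, the probability $\mu(\sigma_v=1\mid\sigma_{V\setminus\{v\}})$ lies in $[c,1-c]$ and depends only on the neighbours of $v$.
- **(H2)** The matrix $\widehat K(u,v)=(1+\operatorname{dist}(u,v))K(u,v)$ is bounded on $\ell^2(V)$.

I do not decide whether a finitary coding exists at $|\theta|=b^{-1/2}$, and I give no upper bound on the tail of the coding radius. Section 7 gives a lower bound. It shows that any finitary coding at this endpoint has infinite mean radius.

### Idea of the proof

Beyond uniqueness, $\sum_u|\theta|^{\operatorname{dist}(u,v)}$ diverges. A local approximation to a factor may then be accurate with high probability, yet there is no evident way to certify that distant labels will not overturn it.

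We therefore change the factor at each scale. We pass from a radius-$r$ approximation to a radius-$2r$ approximation by a jump process. Hidden variables may change freely, but the output at $v$ may change only when a slow clock at $v$ rings. The clock rates are summable over dyadic $r$. So $v$ can read from its own label the last scale at which its output might change.

The main ingredient is the balancing lemma of Section 3, which turns an $\ell^2$ bound into a uniform bound on jump rates. It solves a linear divergence equation by a bounded nonlinear formula, in the spirit of [BB]. The approximations in Section 2 use the stochastic localization process of [NSZ]; see also [E, EM, O]. Coding a noisy version first parallels the dilution method of [RS].

In Sections 2–5, $\mu$ satisfies the hypotheses of Theorem 3.

## 2. Local approximations

Fix $T>0$ and $L>1$. Let $g$ be the nearest-point projection of $\mathbb R$ onto $[-1+1/L,\,1-1/L]$. Let $\Omega$ be the space of continuous paths on $[0,T]$ starting at $0$, with the supremum norm and Wiener measure $\mathsf w$.

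Take $\sigma\sim\mu$ and independent standard Brownian motions $\zeta_v$, and set
$$X_v(t)=t\sigma_v+\zeta_v(t),\qquad \xi_v=g(X_v(T)).$$

Put $\kappa=e^{TK}$ and $C_0=e^{T\|\widehat K\|}$. The weight $1+\operatorname{dist}$ is submultiplicative, so $(1+\operatorname{dist}(u,v))\kappa(u,v)\le e^{T\widehat K}(u,v)$. Writing $\kappa_{>r}=\kappa\mathbf 1_{\operatorname{dist}>r}$, we get
$$\|\kappa\|\le C_0,\qquad \|\kappa_{>r}\|\le C_0/r. \tag{1}$$

**Lemma 4.** For each integer $r\ge1$ there is an equivariant family of functions $F_v^r:\Omega^V\to[-1+1/L,1-1/L]$ with these properties.

1. $F_v^r$ depends only on the coordinates in $B_r(v)$, and is $\kappa(v,u)$-Lipschitz in coordinate $u$.
2. For $r'>r$, integrating $F_v^{r'}$ over the coordinates outside $B_r(v)$ gives $F_v^r$.
3. Under $\mathsf w^V$, the field $(F^r_v)_v$ converges in law to $(\xi_v)_v$ as $r\to\infty$.

*Proof.* Let $\Lambda\subset V$ be finite. For $x\in\mathbb R^\Lambda$ put $m_v(x)=\mathbb E_{\mu_x}\sigma_v$. By Bayes' formula, $m_v(X_\Lambda(t))$ is the conditional mean of $\sigma_v$ given $X_\Lambda$ on $[0,t]$. Hence
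$$W_v^\Lambda(t)=X_v(t)-\int_0^t m_v(X_\Lambda(s))\,ds,\qquad v\in\Lambda, \tag{2}$$
are martingales in the filtration of $X_\Lambda$. By Lévy's characterization they are independent Brownian motions.

We have $|\partial_u m_v|\le K(u,v)$, so (2) can be solved uniquely for $X_\Lambda$ given any input $\omega\in\Omega^\Lambda$ in place of $W^\Lambda$. For two inputs $\omega,\omega'$, let $e_v(t)$ be the largest difference of the solutions at $v$ up to time $t$. Then
$$e_v(t)\le\|\omega_v-\omega'_v\|+\int_0^t\sum_{u\in\Lambda} K(v,u)e_u(s)\,ds.$$
Iterating gives $e_v(T)\le\sum_u\kappa(v,u)\|\omega_u-\omega_u'\|$. Thus $\xi_v=F_v^\Lambda(W^\Lambda)$ for a function $F^\Lambda_v$ that is $\kappa(v,u)$-Lipschitz in coordinate $u$.

For $\Lambda\supseteq B_r(v)$, let $F_v^{r,\Lambda}$ be the integral of $F_v^\Lambda$ over the coordinates outside $B_r(v)$. The Efron–Stein inequality and $\mathbb E\|\zeta_u\|^2\le4T$ give
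$$\mathbb E\big(\xi_v-F_v^{r,\Lambda}(W^\Lambda)\big)^2\le4T\sum_{u\notin B_r(v)}\kappa(v,u)^2\le \frac{4TC_0^2}{r^2}. \tag{3}$$

Now let $\Lambda\uparrow V$. Martingale convergence of the integrand in (2) shows that $W_v^\Lambda$ converges in probability in $\Omega$. The limit $W_v$ does not depend on the exhaustion. So $W$ has law $\mathsf w^V$, and the law of $(X,W)$ is invariant.

The functions $F_v^{r,\Lambda}$ are uniformly bounded and uniformly Lipschitz on the separable space $\Omega^{B_r(v)}$. Along a subsequence they converge pointwise, for all $v$ and $r$, to functions $F_v^r$ satisfying property 1. Then $F_v^{r,\Lambda}(W^\Lambda)\to F_v^r(W)$ in $L^2$, and (3) gives property 3.

We have $F_v^{r,\Lambda}(W^\Lambda)=\mathbb E[\xi_v\mid W^\Lambda_{B_r(v)}]$. Testing against bounded continuous functions and passing to the limit gives
$$F_v^r(W)=\mathbb E[\xi_v\mid W_{B_r(v)}].$$
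Hence property 2, and equivariance under each automorphism, hold almost everywhere. They hold everywhere because the functions are continuous and $\mathsf w$ has full support. ∎

## 3. The balancing lemma

This section is deterministic. A *$k$-cluster* of a vertex set is a connected component of that set when vertices at distance at most $k$ are joined.

Fix $\ell\ge1$, $\rho>0$ and $\delta\ge10\rho$. The *data* are:

- a two-point set $Z_v\subset[-L,L]$ and an element $z_v\in Z_v$, for each vertex $v$;
- a real symmetric matrix $Q$ with zero diagonal, with $Q_{vw}=0$ when $\operatorname{dist}(v,w)>\ell$, such that the matrix $q_{vw}=L|Q_{vw}|$ satisfies $\|q\|\le\rho$.

Let $\mathcal B=\{x\in V:|(Qz)_x|>\delta\}$, and let $\mathcal C_v$ be the $2\ell$-cluster of $v$ in $\mathcal B\cup\{v\}$.

**Lemma 5.** For finitely supported $Q$ there are numbers $j_v$, given by an equivariant Borel function of the data, such that:

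1. $j_v$ does not depend on the choice of $z_v\in Z_v$, and vanishes if row $v$ of $Q$ vanishes;
2. $\sum_vj_vz_v=\langle z,Qz\rangle$;
3. $|j_v|\le6\delta$;
4. $j_v$ is determined by the data on $B_{3\ell}(\mathcal C_v)$.

The choice $j=Qz$ has every property except 3. We repair it by moving terms away from vertices where $|Qz|$ is large.

*Proof.* **Sharing the pairs that meet a given set.** For $N\subseteq V$ define
$$q^N_{vw}=q_{vw}\mathbf 1[v\in N\text{ or }w\in N],\qquad H^N=\sum_{n\ge0}\Big(\frac{q^N}{2\rho}\Big)^n\mathbf 1,\qquad a^N_{vw}=\frac{H^N_w}{H_v^N+H_w^N}.$$
The series converges because $q^N$ is finitely supported and $\|q^N\|\le\rho$. We have $H^N\ge1$ and $q^NH^N\le2\rho H^N$. Therefore
$$a^N_{vw}+a^N_{wv}=1,\qquad \sum_wq^N_{vw}a^N_{vw}\le2\rho. \tag{4}$$

**Making the shares stable.** Let $\psi(t)=\min(1,\max(t,0))$. Put each vertex $x$ in $N$ independently with probability $\sin^2\alpha_x$, where
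$$\alpha_x=\frac\pi2\,\psi\big(|(Qz)_x|/\delta-2\big).$$
Set $a_{vw}(z)=\mathbb E\,a^N_{vw}$.

Suppose $z'$ differs from $z$ in at most two coordinates. Then $\|Qz-Qz'\|_2\le3\rho$. The two laws of $N$ have Hellinger affinity $\prod_x\cos(\alpha_x-\alpha'_x)$. Their total variation distance is therefore at most
$$\Big(1-\prod_x\cos^2(\alpha_x-\alpha_x')\Big)^{1/2}\le\|\alpha-\alpha'\|_2\le\frac{3\pi\rho}{2\delta}<\frac12 .$$
Hence $|a_{vw}(z)-a_{vw}(z')|\le1/2$.

For $v\ne w$, let $\underline a_{vw}$ be the minimum of $a_{vw}$ over the four choices of $(z_v,z_w)$. The last bound and (4) give $\underline a_{vw}+\underline a_{wv}\ge1/2$. So
$$\hat a_{vw}=\frac{\underline a_{vw}}{\underline a_{vw}+\underline a_{wv}}$$
does not depend on $(z_v,z_w)$, and it satisfies
$$\hat a_{vw}+\hat a_{wv}=1,\qquad 0\le \hat a_{vw}\le2a_{vw}(z).$$

**The formula.** Put $\chi(t)=\psi(|t|/\delta-4)$ and $\chi_{vw}=\chi\big((Qz)_v-Q_{vw}z_w\big)$. Since $Q_{vv}=0$, the number $\chi_{vw}$ does not depend on $(z_v,z_w)$. Define
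$$j_v=\sum_{w\ne v}Q_{vw}z_w\Big[1-\chi_{vw}+(\chi_{vw}+\chi_{wv})\,\hat a_{vw}\Big].$$
Property 1 is immediate. The brackets for $(v,w)$ and $(w,v)$ add up to $2$, which gives property 2.

**The bound.** We have $|\chi_{vw}-\chi((Qz)_v)|\le q_{vw}/\delta$, and $\sum_wq_{vw}^2\le\rho^2$. Hence
$$\Big|\sum_wQ_{vw}z_w(1-\chi_{vw})\Big|\le|(Qz)_v|\big(1-\chi((Qz)_v)\big)+\frac{\rho^2}\delta\le5\delta+\frac{\rho^2}\delta .$$

If $\chi_{vw}+\chi_{wv}>0$, then $|(Qz)_v|$ or $|(Qz)_w|$ exceeds $4\delta-\rho\ge3\delta$. In that case $N$ contains $v$ or $w$ with probability one, so $q^N_{vw}=q_{vw}$. By (4),
$$\sum_wq_{vw}(\chi_{vw}+\chi_{wv})\hat a_{vw}\le4\,\mathbb E\sum_wq^N_{vw}a^N_{vw}\le8\rho .$$
Since $5\delta+\rho^2/\delta+8\rho\le6\delta$, property 3 follows.

**Locality.** Let $w\in B_\ell(v)$, and let $z'$ differ from $z$ at most at $v$ and $w$. The set $N$ sampled from $z'$ lies in the set $\mathcal B$ of $z$, because $2\delta-3\rho>\delta$.

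The number $a^N_{vw}$ depends only on the components of $v$ and $w$ in the weighted graph $q^N$. Every edge of that graph has length at most $\ell$ and has an endpoint in $N$. So all vertices of $N$ in those components lie in $\mathcal C_v$, and $a^N_{vw}=a_{vw}^{N\cap\mathcal C_v}$.

The data on $B_{3\ell}(\mathcal C_v)$ determine $Qz$ and $Qz'$ on $B_{2\ell}(\mathcal C_v)$. They therefore determine $\mathcal C_v$ itself, the law of $N\cap\mathcal C_v$, and every term of $j_v$. ∎

If $Q$ is not finitely supported but $\mathcal C_v$ is finite, we define $j_v$ by first restricting $Q$ to $B_{3\ell}(\mathcal C_v)$. Properties 3 and 4 still hold.

## 4. From one scale to the next

A *state* is a pair $(\omega,y)\in\Omega^V\times\{\pm1\}^V$, consisting of *paths* and *spins*. Let $\Pi_r$ be the law under which $\omega\sim\mathsf w^V$ and, given $\omega$, the spins $y_v$ are independent with means $F^r_v(\omega)$.

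**Proposition 6.** There is a constant $C_1$ such that the following holds for every $r\ge1$. There is a finitary map taking $(\omega,y)\sim\Pi_r$, together with independent IID labels, to a state $(\omega',y')\sim\Pi_{2r}$. The label at $v$ alone determines a bit $I_v$ such that
$$\mathbb P(I_v=1)\le C_1r^{-1/2},\qquad\text{and}\qquad y'_v=y_v\ \text{ whenever } I_v=0.$$

The proof occupies the rest of this section.

### Step 1. Interpolation

For $s\in[0,1]$ put
$$\Delta_v=F_v^{2r}-F_v^r,\qquad\phi_v=F_v^r+s\Delta_v,\qquad z_v=\frac{y_v}{1+\phi_vy_v}.$$
Define $\pi_s$ like $\Pi_r$, but with means $\phi_v$. Then $\pi_0=\Pi_r$ and $\pi_1=\Pi_{2r}$.

We have $|z_v|\le L$. Under $\pi_s$, given $\omega$, the $z_v$ are independent and centred. Let $Z_v$ be the set of the two values of $z_v$ for $y_v=\pm1$.

Reveal the paths in $B_{2r}(v)\setminus B_r(v)$ one at a time. By Lemma 4(2), this writes $\Delta_v$ as a sum of martingale differences. Averaging over all orders gives an equivariant decomposition
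$$\Delta_v=\sum_{u\in B_{2r}(v)\setminus B_r(v)}\Delta_{v,u}.$$
Each $\Delta_{v,u}$ is bounded by $2$ and depends only on the paths in $B_{2r}(v)$. As a function of $\omega_u$, it has mean zero and is $\kappa(v,u)$-Lipschitz. Put $\Delta_{v,u}=0$ for all other $u$.

### Step 2. Integration by parts

We recall two standard facts about Wiener space. Let $\mathcal H$ be the Cameron–Martin space.

First, a bounded $k$-Lipschitz function $f$ on $\Omega$ has a Malliavin gradient with $\|\nabla f\|_{\mathcal H}\le k\sqrt T$ [Bo, §5.11]. We fix a version by taking directional derivatives along a fixed orthonormal basis of $\mathcal H$. We set $\nabla f=0$ wherever these fail to exist or violate the bound. This version is jointly Borel in any parameters of $f$.

Second, for bounded Lipschitz $f,f'$ define
$$\Gamma(f,f')(\omega)=\int_0^1\!\!\int\big\langle\nabla f(t\omega+\sqrt{1-t^2}\,\omega'),\nabla f'(\omega)\big\rangle_{\mathcal H}\,\mathsf w(d\omega')\,dt .$$
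If $f$ has mean zero, $f_1,\dots,f_n$ are bounded and Lipschitz, and $\Psi$ is a polynomial, then [NP, §2.9]
$$\int f\,\Psi(f_1,\dots,f_n)\,d\mathsf w=\sum_i\int\Gamma(f,f_i)\,\partial_i\Psi(f_1,\dots,f_n)\,d\mathsf w. \tag{5}$$

Write $\Gamma_u$ for $\Gamma$ acting in the variable $\omega_u$. Define
$$\Gamma^u_{vw}=(1-s)\Gamma_u(\Delta_{v,u},F^r_w)+s\,\Gamma_u(\Delta_{v,u},F_w^{2r}).$$
This vanishes unless $v,w\in B_{2r}(u)$, and $|\Gamma^u_{vw}|\le T\kappa_{>r}(v,u)\kappa(u,w)$. Put
$$h_u=\sum_v\Delta_{v,u}z_v-\sum_{v\ne w}\Gamma^u_{vw}z_vz_w,\qquad p^u=\prod_{v\in B_{2r}(u)}(1+\phi_vy_v).$$

For $v,w\in B_{2r}(u)$, the product $z_vp^u$ is a polynomial in $\phi$. Its derivative in $\phi_w$ is $z_vz_wp^u$ if $w\neq v$, and $0$ if $w=v$. So (5) gives, for all values of $s$, of the spins and of the other paths,
$$\int h_u\,p^u\,\mathsf w(d\omega_u)=0. \tag{6}$$

Let $Q_{vv}=0$, and let $Q_{vw}=\frac12\sum_u(\Gamma^u_{vw}+\Gamma^u_{wv})$ for $v\neq w$. Entrywise,
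$$|Q|\le\tfrac T2(\kappa_{>r}\kappa+\kappa\kappa_{>r}).$$
By (1), Section 3 applies with
$$\ell=4r,\qquad\rho=\frac{LTC_0^2}r,\qquad\delta=\rho\sqrt{8\log(8D)},\qquad\text{where } D=(d+1)^{20r}.$$
Note that $\delta\ge10\rho$ and $|B_{20r}(v)|\le D$. Let $j_v$ be as in that section.

The dependence on the state is local:

- $h_u$ depends only on the state in $B_{4r}(u)$;
- $(Qz)_v$ depends only on the state in $B_{6r}(v)$;
- $j_v$ depends only on the state in $B_{14r}(\mathcal C_v)$.

Bounding term by term gives a constant $M=M(r)$ such that, for all vertices and states, $|h_u|\le M$ and $s\mapsto(Qz)_v$ is $M$-Lipschitz.

### Step 3. The dynamics

Write $t^\pm=\max(\pm t,0)$. Each vertex has two independent Poisson clocks on $[0,1]$: a *spin clock* of rate $\lambda=6L\delta$ and a *path clock* of rate $M$. Rings carry independent uniform marks, which are used for the random choices below. The marked clocks are the IID labels. All quantities are evaluated at the current time $s$ and the current state.

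- When the spin clock at $v$ rings, flip $y_v$ with probability $(j_vz_v)^-/\lambda$. This is at most $1$ by Lemma 5(3).
- When the path clock at $u$ rings, with probability $h_u^-/M$ resample $\omega_u$ from the law proportional to $h_u^+p^u\,\mathsf w(d\omega_u)$. If that measure is zero, do nothing.

Resampling uses one fixed Borel map from a probability measure on $\Omega$ and a uniform mark to a sample. The rules are therefore equivariant.

Let $I_v$ indicate that the spin clock at $v$ rings at least once. Then $\mathbb P(I_v=1)\le6L\delta\le C_1r^{-1/2}$, with $C_1$ independent of $r$. It remains to show that the rules define a finitary map that carries $\pi_0$ to $\pi_1$.

### Step 4. The law in finite volume

Let $A\subset V$ be finite. Repeat Steps 1–3 with $F^{2r}_v$ replaced by $F_v^r$ for $v\notin A$, and call the result the *$A$-process*. All the bounds hold with the same constants. Write $\pi_s^A$ for the interpolating laws. Then $\pi_0^A=\pi_0$, and $\pi^A_s$ has the same marginal on $A$ as $\pi_s$.

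In the $A$-process, $h_u=0$ outside $B_{2r}(A)$, and $Q$ is supported on $\Lambda=B_{4r}(A)$. So it is a well-defined jump process with bounded total rate. We claim that, started from $\pi_0$, it has law $\pi_s^A$ at time $s$.

Let $\mathsf m$ be the law with IID Wiener paths and conditionally independent spins, of mean $0$ on $\Lambda$ and mean $F_v^r$ elsewhere. Then
$$\pi_s^A=p_s\,\mathsf m,\qquad p_s=\prod_{v\in\Lambda}(1+\phi_vy_v).$$
We compute inflow minus outflow for this density.

*Path jumps at $u\in B_{2r}(A)$.* Under $\mathsf m$, the path $\omega_u$ is independent of all other coordinates. The ratio $p_s/p^u$ does not depend on $\omega_u$. By (6), $h_u^+p^u$ and $h_u^-p^u$ have the same integral in $\omega_u$. So the outflow is $h_u^-p_s$ and the inflow is $h_u^+p_s$.

*Spin flips at $v\in\Lambda$.* Flipping $y_v$ preserves $\mathsf m$. By Lemma 5(1), it reverses the sign of $j_vz_vp_s$. So the outflow is $(j_vz_v)^-p_s$ and the inflow is $(j_vz_v)^+p_s$.

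By Lemma 5(2), the net rate of change is
$$\Big(\sum_uh_u+\sum_vj_vz_v\Big)p_s=\Big(\sum_uh_u+\langle z,Qz\rangle\Big)p_s=\sum_{v\in A}\Delta_vz_v\,p_s=\partial_sp_s .$$
Thus $\pi^A_s$ solves the forward equation. Since the total rate is bounded, Gronwall's inequality in total variation shows that the solution is unique. This proves the claim.

### Step 5. Infinite volume

Divide $[0,1]$ into finitely many intervals of length $\varepsilon$, where
$$M\varepsilon\le\delta/2,\qquad(\lambda+M)\varepsilon\le\frac1{4D}.$$
Fix an exhaustion $A\uparrow V$, and run all $A$-processes from the same initial state with the same clocks. We construct the infinite process by induction, maintaining three assertions at each endpoint $s_0$:

1. The state at time $s_0$ is a finitary function of the initial state and the clocks up to time $s_0$.
2. Almost surely, on each finite set it agrees with the $A$-process for all large $A$.
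3. Its law is $\pi_{s_0}$.

These hold at $s_0=0$. Assume them at $s_0$. Let $\mathcal R$ be the set of vertices with a ring in $(s_0,s_0+\varepsilon]$. Let $\mathcal B'$ be the set of $v$ with $|(Qz)_v|>\delta/2$ at time $s_0$. Put $\mathcal S=\mathcal R\cup\mathcal B'$.

**The $20r$-clusters of $\mathcal S$ are finite.** Let $S\subset V$ be finite and $x\in\{\pm1\}^S$, extended by zero. Then $L\|Qx\|_2\le\rho\sqrt{|S|}$. The matrix $Q$ does not depend on the spins, so Hoeffding's inequality, conditionally on $\omega$, gives
$$\mathbb P\big(\langle x,Qz\rangle>\delta|S|/2\big)\le\exp\Big(-\frac{\delta^2|S|}{8\rho^2}\Big)=(8D)^{-|S|}.$$
Summing over $x$ gives $\mathbb P(S\subseteq\mathcal B')\le(4D)^{-|S|}$.

The set $\mathcal R$ is an independent Bernoulli percolation of density at most $1/(4D)$. Hence $\mathbb P(S\subseteq\mathcal S)\le(2D)^{-|S|}$. From a given vertex there are at most $D^n$ self-avoiding paths with $n$ steps, each of length at most $20r$. So all $20r$-clusters of $\mathcal S$ are almost surely finite.

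**The clusters evolve separately.** Consider any time in the interval and any state that differs from the time-$s_0$ state only on $\mathcal R$. If $v\notin B_{6r}(\mathcal S)$, then $|(Qz)_v|\le\delta/2+M\varepsilon\le\delta$. So the set $\mathcal B$ of Section 3 is contained in $B_{6r}(\mathcal S)$.

Let $v\in\mathcal R$ lie in the $20r$-cluster $\mathcal K$ of $\mathcal S$. The set $\mathcal C_v$ is an $8r$-cluster, and $6r+8r+6r=20r$. Therefore $\mathcal C_v\subseteq B_{6r}(\mathcal K)$. An update at $v$ is thus well defined and reads only the state in $B_{20r}(\mathcal K)$. That set contains no vertex of $\mathcal R\setminus\mathcal K$.

We define the evolution by performing the finitely many updates of each cluster in time order. Finding $\mathcal K$ and performing its updates needs only the time-$s_0$ state and the clocks on $B_{26r}(\mathcal K)$. This proves assertion 1 at time $s_0+\varepsilon$.

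For large $A$, the $A$-process has the same time-$s_0$ state on $B_{20r}(\mathcal K)$, and the same functions $z,Q,h$ there. By Lemma 5(4) and induction over the rings in $\mathcal K$, it performs the same updates. This proves assertion 2. Assertion 3 follows from assertion 2 and Step 4.

At time $1$ we obtain Proposition 6. ∎

## 5. Proof of Theorem 3

**A noisy copy of $\mu$.** Sample $\Pi_1$ by a rule of radius $1$. Then apply Proposition 6 successively with $r=1,2,4,\dots$, using independent labels at each stage. Each vertex stores its labels for all stages in a single label.

The bounds $C_1r^{-1/2}$ are summable over these $r$. So, almost surely, $I_v=1$ at only finitely many stages. The last such stage is a function of the label at $v$ alone, and after it the spin at $v$ never changes. The final spin $Y_v$ is therefore computed by reading the label at $v$ and then evaluating a finite composition of finitary maps. Hence $Y$ is a finitary factor of IID.

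By Lemma 4(3), $Y$ has the law of spins that are conditionally independent with means $\xi_v$. Since $g$ is odd, this is the law of $\sigma\sim\mu$ with each spin flipped independently with probability $\eta$, where
$$1-2\eta=\mathbb E\,g(T+\zeta_v(T)).$$
Choose $T$ and $L$ so large that $\eta/c<1/d$.

**Removing the noise.** We use high-noise coupling from the past, as in [HS]. Under the joint law of $(\sigma,Y)$, hypothesis (H1) gives
$$\mathbb P(\sigma_v\ne Y_v\mid Y,\sigma_{V\setminus\{v\}})=\frac{\eta p}{\eta p+(1-\eta)(1-p)}\le\frac\eta c. \tag{7}$$
Here $p\in[c,1-c]$ depends only on $Y_v$ and the neighbouring spins.

Attach new rate-one Poisson clocks on $(-\infty,0]$, with uniform marks. At a ring at $v$, set $\sigma_v=-Y_v$ if the mark is below the probability in (7), and set $\sigma_v=Y_v$ otherwise. These heat-bath dynamics preserve the law of $(\sigma,Y)$.

To find the spin at $v$ at time $0$, inspect the last ring at $v$. If its mark is at least $\eta/c$, the answer is $Y_v$. Otherwise, recursively find the neighbouring spins just before that ring.

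Along any walk, the rings inspected are distinct and are determined by the ring times alone. So the recursion follows a given walk of length $n$ with probability at most $(\eta/c)^n$. There are at most $d^n$ such walks, so it terminates almost surely. This defines a finitary map.

Start the dynamics at time $-t$ from the stationary law of $(\sigma,Y)$. On any finite set, the time-$0$ spins agree with the output of the recursion with probability tending to $1$ as $t\to\infty$. So the output has law $\mu$. Composing with the coding of $Y$ proves the theorem. ∎

## 6. Proof of Theorems 1 and 2

**Part (a).** The free measure is invariant and satisfies (H1). Write $C(u,v)=\langle\sigma_u\sigma_v\rangle$. We use two inequalities for ferromagnetic Ising models on finite graphs.

- For any external field $x$, we have $0\le\operatorname{Cov}_x(\sigma_u,\sigma_v)\le\langle\sigma_u\sigma_v\rangle_0$. The lower bound is the FKG inequality. The upper bound is due to Ding, Song and Sun [DSS, Corollary 1.3].
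- In zero field, if $S$ separates $u$ from $v$, then $C(u,v)\le\sum_{w\in S}C(u,w)C(w,v)$. This is Simon's inequality [S].

For finitely supported $x$ and finite $S$, both pass to the free infinite-volume limit. The first gives $K\le C$.

Apply the second to the spheres around $u$ of radii $0,1,\dots,\operatorname{dist}(u,v)$; the two extreme cases are trivial. Summing gives
$$(1+\operatorname{dist}(u,v))\,C(u,v)\le\sum_wC(u,w)C(w,v).$$
Thus $\|\widehat K\|\le\|C\|^2$, and Theorem 3 applies.

**Part (b).** Fix a surjection from $\{\pm1\}^m$ onto the state space. Replace each state of the chain by an independent uniform preimage. This gives a law $\mu$ on spins indexed by $V(\mathbb T_d)\times\{1,\dots,m\}$. Join two indices if their tree vertices are equal or adjacent, and let $\operatorname{Aut}(\mathbb T_d)$ act on the first coordinate. Then $\mu$ is invariant and satisfies (H1). A finitary coding of $\mu$ gives one of the chain.

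Tilting $\mu$ multiplies the law of the chain by positive single-site weights. The blocks of $m$ spins remain conditionally independent given the chain. Along a path, the tilted chain is Markov, with transition probabilities proportional to $P_{ik}f(k)$ for a positive function $f$ depending on the edge.

Take two distinct rows of such a transition matrix. Let $\lambda_-<1<\lambda_+$ be the extreme values of their likelihood ratio. The quotient $\lambda_+/\lambda_-$ is one of the cross-ratios in the definition of $\tau(P)$. By convexity, the total variation distance between the rows is at most
$$\frac{(\lambda_+-1)(1-\lambda_-)}{\lambda_+-\lambda_-}\le\frac{\sqrt{\lambda_+}-\sqrt{\lambda_-}}{\sqrt{\lambda_+}+\sqrt{\lambda_-}}\le\tau(P).$$
This is the classical bound by Birkhoff's contraction coefficient. Contractions multiply along the path, so $K((u,i),(v,j))\le\tau(P)^{\operatorname{dist}(u,v)}$.

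Let $A_n(u,v)=\mathbf 1[\operatorname{dist}(u,v)=n]$ on $\mathbb T_d$. Fix an end, and put $f(v)=b^{\operatorname{height}(v)/2}$, with height increasing towards that end. At most $b^{n-i}$ vertices are reached from $v$ by $i$ steps up followed by $n-i$ steps down. Hence $A_nf\le(n+1)b^{n/2}f$, and the Schur test gives $\|A_n\|\le(n+1)b^{n/2}$. Therefore
$$\|\widehat K\|\le m\sum_{n\ge0}(n+2)(n+1)\big(\tau(P)\sqrt b\big)^n<\infty .$$
Theorem 3 now gives (b), and with it Theorem 1. ∎

## 7. A lower bound on the coding radius

**Proposition 7.** Let $|\theta|\le b^{-1/2}$. The coding radius $R$ of any finitary coding of $\mu_\theta$ satisfies
$$\mathbb P(R>n)\ge\frac{(b\theta^2)^{2n+1}}{18(n+1)}\qquad(n\ge0).$$
In particular, the expected volume of the coding ball is infinite if $|\theta|\ge b^{-3/4}$, and $\mathbb ER=\infty$ if $|\theta|=b^{-1/2}$.

*Proof.* Fix a vertex $o$. Let $f_v$ be the conditional mean of $\sigma_v$ given the labels in $B_n(v)$, and let $h_v=\sigma_v-f_v$. Then $\mathbb Eh_o^2\le\mathbb P(R>n)$.

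Put $m=2n+1$, and take $v$ at distance $m$ from $o$. Let $\bar\sigma$ be the average spin on the sphere of radius $m$ about $o$. The variables $f_o$ and $f_v$ are independent and centred. Expanding $\mathbb E[f_of_v]=0$ and using invariance gives
$$\theta^m=2\,\mathbb E[h_o\bar\sigma]-\mathbb E[h_oh_v].$$

At most $b^i$ vertices of the sphere are at distance $2i$ from a given vertex of it. So
$$\mathbb E\bar\sigma^2\le b^{-m}\sum_{i=0}^m(b\theta^2)^i\le(m+1)b^{-m}.$$
By [BSV], every centred square-integrable factor of IID $h$ on $\mathbb T_d$ satisfies
$$|\mathbb E[h_oh_v]|\le(m+1)b^{-m/2}\,\mathbb Eh_o^2 .$$

With $x=(m+1)\mathbb Eh_o^2$, these bounds give $(|\theta|\sqrt b)^m\le2\sqrt x+x$. The left side is at most $1$, so $x\ge(b\theta^2)^m/9$. ∎

## References

- [BB] J. Bourgain, H. Brezis, *On the equation div Y = f and application to control of phases*, J. Amer. Math. Soc. 16 (2003).
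- [Bo] V. I. Bogachev, *Gaussian Measures*, AMS, 1998.
- [BS] J. van den Berg, J. E. Steif, *On the existence and nonexistence of finitary codings for a class of random fields*, Ann. Probab. 27 (1999).
- [BSV] Á. Backhausz, B. Szegedy, B. Virág, *Ramanujan graphings and correlation decay in local algorithms*, Random Structures Algorithms 47 (2015).
- [DSS] J. Ding, J. Song, R. Sun, *A new correlation inequality for Ising models with external fields*, Probab. Theory Related Fields 186 (2023); arXiv:2107.09243.
- [E] R. Eldan, *Thin shell implies spectral gap up to polylog via a stochastic localization scheme*, Geom. Funct. Anal. 23 (2013).
- [EM] A. El Alaoui, A. Montanari, *An information-theoretic view of stochastic localization*, IEEE Trans. Inform. Theory 68 (2022).
- [HS] O. Häggström, J. E. Steif, *Propp–Wilson algorithms and finitary codings for high noise Markov random fields*, Combin. Probab. Comput. 9 (2000).
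- [L] R. Lyons, *Factors of IID on trees*, Combin. Probab. Comput. 26 (2017).
- [NP] I. Nourdin, G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012.
- [NSZ] D. Nam, A. Sly, L. Zhang, *Ising model on trees and factors of IID*, Comm. Math. Phys. 389 (2022); arXiv:2012.09484.
- [O] OpenAI, *The sharp factor-of-IID threshold for the free Ising model on regular trees*, preprint, 26 September 2026, github.com/openai/math.
- [RS] G. Ray, Y. Spinka, *Characterizations of amenability through stochastic domination and finitary codings*, arXiv:2304.13784.
- [S] B. Simon, *Correlation inequalities and the decay of correlations in ferromagnets*, Comm. Math. Phys. 77 (1980).
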